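\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\begin{document}

\title[Dimension Bounds for the Fibonacci Hamiltonian]{A Short Proof of the
Dimension Bounds for the Spectrum of the Fibonacci Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the bounds of Damanik, Embree, Gorodetski, and
Tcheremchantsev for the fractal dimension of the spectrum of the Fibonacci
Hamiltonian, in their full range of couplings. The proof compares the traces at
two energies by means of two algebraic identities. It bounds the Hausdorff
dimension from below and the upper box counting dimension from above, so that
the large coupling asymptotics follow with no appeal to hyperbolic dynamics.
\end{abstract}

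\maketitle

\section{Introduction}

Let $\phi = (\sqrt5+1)/2$. For a coupling constant $\lambda>0$ and a phase
$\theta\in[0,1)$, the Fibonacci Hamiltonian acts on $\ell^2(\Z)$ by
$$
[Hu](n) = u(n+1)+u(n-1)
+\lambda\,\chi_{[1-\phi^{-1},1)}(n\phi^{-1}+\theta \bmod 1)\,u(n).
$$
All phases give the same spectrum $\Sigma_\lambda$ \cite{bist}, and this set has
Lebesgue measure zero \cite{su2}. We are concerned with its dimension.

For a bounded set $X\subset\R$, the Hausdorff dimension $\dim_H(X)$ is the
infimum of those $s>0$ for which $X$ has countable covers by intervals $I_m$
with $\sum_m|I_m|^s$ arbitrarily small. If $N_X(\varepsilon)$ is the least number
of intervals of length $\varepsilon$ needed to cover $X$, the box counting
dimensions $\dim_B^-(X)$ and $\dim_B^+(X)$ are the lower and upper limits of
$\log N_X(\varepsilon)/\log(1/\varepsilon)$ as $\varepsilon\to0$. One always has
\begin{equation}\label{order}
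\dim_H(X)\le\dim_B^-(X)\le\dim_B^+(X).
\end{equation}

Put
$$
f^*=\log(1+\sqrt2),\qquad
S_l(\lambda)=\tfrac12\Big(\lambda-4+\sqrt{(\lambda-4)^2-12}\,\Big).
$$
The main theorem of Damanik, Embree, Gorodetski, and Tcheremchantsev
\cite[Theorem~2]{degt} states that
$\dim_B^-(\Sigma_\lambda)\ge f^*/\log(2\lambda+22)$ for $\lambda>4$, and that
$\dim_H(\Sigma_\lambda)\le f^*/\log S_l(\lambda)$ for $\lambda\ge8$. By
\eqref{order}, both statements are contained in the following one.

\begin{theorem}\label{main}
{\rm (a)} If $\lambda>4$, then
$$
\dim_H(\Sigma_\lambda)\ge\frac{f^*}{\log(2\lambda+10)}.
$$
{\rm (b)} If $\lambda\ge8$, then
$$
\dim_B^+(\Sigma_\lambda)\le\frac{f^*}{\log S_l(\lambda)}.
$$
\end{theorem}

Both denominators are $\log\lambda+O(1)$, and \eqref{order} places all three
dimensions between the two bounds. This gives the asymptotics found in
\cite{degt}.

\begin{coro}\label{asym}
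If $\dim$ is any one of $\dim_H$, $\dim_B^-$, $\dim_B^+$, then
$$
\lim_{\lambda\to\infty}\dim(\Sigma_\lambda)\cdot\log\lambda=\log(1+\sqrt2).
$$
\end{coro}

The three dimensions of $\Sigma_\lambda$ are now known to agree for every
$\lambda>0$ \cite{dgy}, a fact that we neither use nor reprove. Apart from the
constant $10$, then, our contribution lies in the proof, and we describe how it
relates to the earlier ones.

The argument in \cite{degt} starts from three results about the spectra of
periodic approximants: Raymond's hierarchy of bands \cite{r} (see also
\cite{bbbrt}), a lower bound for derivatives of traces on these bands due to
Killip, Kiselev, and Last \cite{kkl}, and an upper bound due to Damanik and
Tcheremchantsev \cite{dt}. The bands are then counted according to their size,
using Chebyshev coefficients, Stirling's formula, and a maximization. To reach
Corollary~\ref{asym}, the two kinds of dimension have to be identified, and this
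is done with Casdagli's hyperbolicity theorem \cite{c} and the dimension theory
of horseshoes.

The simplest later argument that we know of is that of Liu, Peyri\`ere, and Wen
\cite{lpw}. They replace the count by a product of $3\times3$ matrices, which for
the golden mean leads to the equation $2t+t^2=1$. Their proof still rests on the
band hierarchy and on the estimates for band lengths in \cite{lw,r}. The matching
lower bound for the Hausdorff dimension was obtained in that framework in
\cite{flw,lqw}, by way of bounded distortion and Gibbs-like measures.

The only property of $H$ used below is S\"ut\H{o}'s description of its spectrum
in terms of traces. We assign to each energy in the spectrum a path in a graph
with four vertices, and the intermediate value theorem shows that every path
occurs. We then subtract the traces at two energies whose paths begin in the
same way. Two identities, \eqref{id1} and \eqref{id2}, bound these differences
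from both sides, and this proves both halves of the theorem. Since we do not
differentiate along bands, we never need to know how many bands there are, how
they are nested, or that the traces are monotone on them. Floquet theory,
distortion estimates, and hyperbolicity do not enter.

Several ingredients have clear antecedents. The coding of trace map orbits goes
back to \cite{c}, and our graph is Raymond's rule for bands of types A and B with
a sign attached. The bounds in Lemma~\ref{roots} are known; see \cite{kkl} and
\cite[Section~2]{flw}. Lemma~\ref{two} is a finite difference counterpart of the
derivative estimates of \cite{dt,kkl}, and $S_l(\lambda)$ arises from it as it
does in \cite{kkl}. The equation $2t+t^2=1$ is the one from \cite{lpw}, and
part~(a) ends with the usual mass distribution argument. Everything that we need
from this list is proved here.

\section{The Itineraries of Energies in the Spectrum}\label{codesec}

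In this section we code the spectrum by paths in a graph, show that every path
occurs, and compare two energies with similar codes. We assume throughout that
$\lambda>4$.

The \emph{traces} at the energy $E\in\R$ are defined by
$$
x_{-1}=2,\quad x_0=E,\quad x_1=E-\lambda,\quad
x_{k+1}=x_kx_{k-1}-x_{k-2}\quad(k\ge1).
$$
Let $Q=[-2,2]$. Call a real number \emph{small} if it lies in $Q$, and
\emph{large} otherwise. S\"ut\H{o} \cite{su} proved that
\begin{equation}\label{suto}
E\in\Sigma_\lambda\iff\text{there is no $k\ge0$ with $x_k$ and $x_{k+1}$ both large.}
\end{equation}
The symmetric polynomial $P(x,y,z)=x^2+y^2+z^2-xyz-4$ does not change when $z$ is
replaced by $xy-z$, and $P(2,E,E-\lambda)=\lambda^2$. Hence $P=\lambda^2$ on any
three consecutive traces.

\begin{lemma}\label{roots}
For $a,b\in Q$, the equation $P(a,b,z)=\lambda^2$ has a positive root $g_+(a,b)$
and a negative root $g_-(a,b)$, whose sum is $ab$. They obey
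$$
\lambda-2\le|g_\pm(a,b)|\le\lambda+2,\qquad
|g_\pm(a,b)-g_\pm(a',b')|\le|a-a'|+|b-b'|
$$
for all $a,b,a',b'\in Q$. In particular, three consecutive traces are never all
small.
\end{lemma}

\begin{proof}
The equation is a monic quadratic in $z$ with linear term $-abz$ and negative
constant term. So its roots have opposite signs, add up to $ab$, and depend
smoothly on $(a,b)$. Let $z$ be a root. Since
$\lambda^2=P(a,b,z)\le(|z|+2)^2$, we have $|z|\ge\lambda-2>2$. Using
$a^2+b^2\ge2|ab|$, we then find
$\lambda^2\ge z^2-|ab|(|z|-2)-4\ge(|z|-2)^2$, so that $|z|\le\lambda+2$. Finally,
the equation gives
\begin{align*}
(\partial_zP)^2&=(2z-ab)^2=4\lambda^2+(4-a^2)(4-b^2)\ge4\lambda^2,\\
(\partial_aP)^2&=(2a-bz)^2=4\lambda^2+(4-b^2)(4-z^2)\le4\lambda^2.
\end{align*}
Thus $|\partial_ag_\pm|\le1$ on $Q^2$, and $|\partial_bg_\pm|\le1$ by symmetry.
\end{proof}

A triple of consecutive traces will be called a \emph{window} if its first entry
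is small and exactly one of the other two is large. We write $a$ for the first
entry, $b$ for the other small entry, $L$ for the large entry, and $\sigma$ for
the sign of $L$, so that $L=g_\sigma(a,b)$. The window has \emph{type} $A_\sigma$
if it reads $(a,b,L)$, and type $B_\sigma$ if it reads $(a,L,b)$. In either case
the next trace is $M$, and for type $B_\sigma$ the one after that is $N$, where
$$
M=bL-a,\qquad N=bM-L=(b^2-1)L-ab.
$$
Since $|a|\le2$, we see that
\begin{equation}\label{sign}
\text{if $M$ is large, then $bL$ is nonzero and has the sign of $M$.}
\end{equation}

The \emph{successor} of a window is the triple of consecutive traces that begins
at $b$. It is $(b,L,M)$ for type $A_\sigma$ and $(b,M,N)$ for type $B_\sigma$. By
Lemma~\ref{roots}, the successor is a window unless its last two entries are both
large. When it is a window, the possible changes of type are
\begin{equation}\label{graph}
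A_\sigma\to B_\sigma,\qquad
B_\sigma\to A_{-\sigma},\qquad
B_\sigma\to B_+,\qquad
B_\sigma\to B_-.
\end{equation}
Only the second arrow needs comment: if $M$ is small, then $L=g_\sigma(b,M)$, and
hence $N=bM-L=g_{-\sigma}(b,M)$. The new small entry is $N$ along an arrow
$B\to B$, and it is $M$ along the other arrows.

The triple $W_0=(2,E,E-\lambda)$ is a window of type $A_-$ for $E\in Q$ and a
window of type $B_+$ for $E\in\lambda+Q$. For all other $E$, its last two entries
are large. As long as $W_n$ is a window, let $W_{n+1}$ be its successor.
Successive triples overlap, so \eqref{suto} says that
\begin{equation}\label{allwindows}
E\in\Sigma_\lambda\iff\text{$W_n$ is a window for every $n\ge0$.}
\end{equation}
Denote the type of $W_n$ by $\omega_n$ and its small entries $(a,b)$ by
$(y_n,y_{n+1})$. Thus $y_0=2$, and $y_1$ is $E$ or $E-\lambda$, according to
$\omega_0$. The \emph{itinerary} $\pi(E)=(\omega_n)_{n\ge0}$ of
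$E\in\Sigma_\lambda$ belongs to the set $\Omega$ of infinite paths in the graph
\eqref{graph} that start at $A_-$ or $B_+$.

\begin{lemma}\label{onto}
The map $\pi:\Sigma_\lambda\to\Omega$ is onto.
\end{lemma}

\begin{proof}
Recall that if the image of a compact interval under a continuous real function
contains a compact interval $K$, then some compact subinterval has image exactly
$K$.

Given $\omega\in\Omega$, we construct compact intervals
$I_0\supset I_1\supset\cdots$ such that, for $E\in I_n$, the triples
$W_0,\dots,W_n$ are windows of types $\omega_0,\dots,\omega_n$, and such that
$y_{n+1}(I_n)=Q$. By \eqref{allwindows}, a point of $\bigcap_nI_n$ then lies in
$\Sigma_\lambda$ and has itinerary $\omega$.

Start with $I_0=Q$ or $I_0=\lambda+Q$, according to $\omega_0$. Suppose that
$I_n$ has been found. On $I_n$, the quantities $a,b,L,M,N$ attached to $W_n$ are
polynomials in $E$, the sign $\sigma$ of $L$ is constant, and $b(I_n)=Q$.

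Assume first that the arrow $\omega_n\to\omega_{n+1}$ is not of the form
$B\to B$. Where $b=\pm2$, we have $\pm\sigma M\ge2(\lambda-2)-2>2$. Hence there is
$I_{n+1}\subset I_n$ with $M(I_{n+1})=Q$. On this interval $M$ is small, so
$W_{n+1}$ is a window of type $\omega_{n+1}$.

Assume now that the arrow is $B_\sigma\to B_\tau$. Choose $J\subset I_n$ such that
$b(J)$ is the interval with endpoints $0$ and $2\sigma\tau$. Where $b=0$, we have
$\sigma N=-|L|<-2$, and where $|b|=2$, we have $\sigma N\ge3(\lambda-2)-4>2$.
Hence there is $I_{n+1}\subset J$ with $N(I_{n+1})=Q$. On this interval $b$ and
$N$ are small, so $M$ is large, and by \eqref{sign} it has sign $\tau$. Thus
$W_{n+1}$ is a window of type $B_\tau$.
\end{proof}

Next consider two energies $E,E'\in\Sigma_\lambda$. We use primes for the
quantities belonging to $E'$, and set
$$
d_j=|y_j-y_j'|.
$$
If $\omega_0=\omega_0'$, then $d_0=0$ and $d_1=|E-E'|$.

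\begin{lemma}\label{two}
Suppose that $\omega_n=\omega_n'$, and let $M,N,M',N'$ be attached to $W_n$ and
$W_n'$. \\[1mm]
{\rm (a)} We have
$$
(\lambda-4)d_{n+1}-3d_n\le|M-M'|\le(\lambda+4)d_{n+1}+3d_n.
$$
{\rm (b)} If also $\omega_{n+1}=\omega_{n+1}'$, and the arrow
$\omega_n\to\omega_{n+1}$ is of the form $B\to B$, then
$$
(2\lambda-9)d_{n+1}-5d_n\le|N-N'|\le(2\lambda+9)d_{n+1}+5d_n.
$$
\end{lemma}

\begin{proof}
Expanding both sides, one verifies that
\begin{align}
M-M'&=L\,(b-b')+b'(L-L')-(a-a'),\label{id1}\\
N-N'&=(M+M'+a')(b-b')+(bb'-1)(L-L')-b'(a-a').\label{id2}
\end{align}
Here $|a-a'|=d_n$ and $|b-b'|=d_{n+1}$. Since $L$ and $L'$ have the same sign,
Lemma~\ref{roots} gives $|L-L'|\le d_n+d_{n+1}$.

In \eqref{id1}, we have $\lambda-2\le|L|\le\lambda+2$, and the last two terms
contribute at most $2d_{n+1}+3d_n$ in absolute value. This is (a).

In the situation of (b), $M$ and $M'$ are the large entries of two windows of the
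same type, and so $2\lambda-6\le|M+M'+a'|\le2\lambda+6$. By \eqref{sign}, $b$ and
$b'$ have the same sign, whence $|bb'-1|\le3$. The last two terms in \eqref{id2}
therefore contribute at most $3d_{n+1}+5d_n$, and (b) follows.
\end{proof}

It remains to measure $\Omega$. Let $t=\sqrt2-1=e^{-f^*}$, so that $2t+t^2=1$. A
\emph{cylinder of order} $n$ is the set of all paths in $\Omega$ with a given
initial segment $\omega_0,\dots,\omega_n$. Give it mass $t^n$ if
$\omega_n=B_\pm$, and mass $t^{n+1}$ if $\omega_n=A_\pm$. By \eqref{graph}, the
cylinders of order $n+1$ inside it have total mass $2t^{n+1}+t^{n+2}=t^n$ in the
first case, and $t^{n+1}$ in the second. We therefore obtain a measure $\mu$ on
$\Omega$ with
\begin{equation}\label{mass}
\mu(\Omega)=1+t=\sqrt2,\qquad
t^{n+1}\le\mu(C)\le t^n\quad\text{for each cylinder $C$ of order $n$.}
\end{equation}

\section{A Lower Bound for the Hausdorff Dimension of the Spectrum}

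Here we use the right-hand inequalities of Lemma~\ref{two} to keep energies with
different itineraries apart. Let $\lambda>4$ and $U=2\lambda+10$.

\begin{lemma}\label{apart}
If the itineraries of $E,E'\in\Sigma_\lambda$ first differ at the index $n$, then
$|E-E'|\ge(\lambda-4)U^{-n}$.
\end{lemma}

\begin{proof}
If $n=0$, one energy lies in $Q$ and the other in $\lambda+Q$, and the claim is
clear. Let $n\ge1$. By Lemma~\ref{two}, we have
$d_{j+2}\le(2\lambda+9)d_{j+1}+5d_j$ for $0\le j\le n-2$. Since $d_0=0$ and
$2\lambda+9+5/U\le U$, induction gives $d_j\le U^{j-1}|E-E'|$ for $0\le j\le n$.
Lemma~\ref{two}(a), applied to $W_{n-1}$ and $W_{n-1}'$, now yields
$$
|M-M'|\le(\lambda+4)d_n+3d_{n-1}\le U^n|E-E'|.
$$
The two paths branch at $\omega_{n-1}$, so this vertex is some $B_\sigma$. The
next vertex is $B_-$, $A_{-\sigma}$, or $B_+$ according to whether $M$ lies in
$-\lambda+Q$, $Q$, or $\lambda+Q$. Thus $M$ and $M'$ lie in different ones of
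these three intervals, and $|M-M'|\ge\lambda-4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (a)}]
Let $s=f^*/\log U$, so that $U^{-s}=t$. Cover $\Sigma_\lambda$ by countably many
intervals $I_m$ with $0<|I_m|<\lambda-4$, and define integers $n_m\ge0$ by
$$
(\lambda-4)U^{-n_m-1}\le|I_m|<(\lambda-4)U^{-n_m}.
$$
By Lemma~\ref{apart}, $\pi(I_m\cap\Sigma_\lambda)$ is contained in a single
cylinder of order $n_m$. By Lemma~\ref{onto}, these cylinders cover $\Omega$.
Hence \eqref{mass} gives
$$
\sqrt2\le\sum_mt^{n_m}=\sum_mU^{-sn_m}
\le\Big(\frac{U}{\lambda-4}\Big)^s\sum_m|I_m|^s.
$$
So $\sum_m|I_m|^s$ is bounded away from zero, and
$\dim_H(\Sigma_\lambda)\ge s$.
\end{proof}

\section{An Upper Bound for the Box Counting Dimension of the Spectrum}

We now use the left-hand inequalities of Lemma~\ref{two} to show that energies
with similar itineraries are close. Let $\lambda\ge8$ and $S=S_l(\lambda)$. Then
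$S\ge3$ and $S=\lambda-4-3/S$.

\begin{lemma}\label{close}
If the itineraries of $E,E'\in\Sigma_\lambda$ lie in the same cylinder of order
$n$, then $|E-E'|\le4S^{-n}$.
\end{lemma}

\begin{proof}
We claim that $d_{j+1}\ge Sd_j$ for $0\le j\le n$. This holds for $j=0$ because
$d_0=0$. If it holds for some $j<n$, then Lemma~\ref{two} gives
$$
d_{j+2}\ge\min\Big\{\lambda-4-\frac3S,\ 2\lambda-9-\frac5S\Big\}\,d_{j+1}
=Sd_{j+1},
$$
since the second number exceeds the first by $\lambda-5-2/S>0$. This proves the
claim. As $y_{n+1}$ and $y_{n+1}'$ are small, we conclude that
$4\ge d_{n+1}\ge S^nd_1=S^n|E-E'|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm (b)}]
By \eqref{mass}, there are at most $\sqrt2\,t^{-n-1}$ cylinders of order $n$. By
Lemma~\ref{close}, the preimage of each under $\pi$ lies in an interval of length
$4S^{-n}$. For $4S^{-n}\le\varepsilon<4S^{-n+1}$, we therefore have
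$N_{\Sigma_\lambda}(\varepsilon)\le\sqrt2\,t^{-n-1}$, and so
$$
\dim_B^+(\Sigma_\lambda)
\le\lim_{n\to\infty}\frac{(n+1)f^*+\log\sqrt2}{(n-1)\log S-\log4}
=\frac{f^*}{\log S}.\qedhere
$$
\end{proof}

\end{document}
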